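# The Optimal Makespan–Diversity Trade-off for Diverse Schedules on Unrelated Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to compute $k$ schedules on unrelated machines that have small makespan and are far apart in weighted Hamming distance. Bruchhold et al. recently showed that makespan $2T$ suffices to match the best max-sum diversity of $k$ schedules of makespan at most $T$. We determine how far this theorem extends to the stricter max-min objective.

With makespan $(2+\varepsilon)T$, the optimal max-sum diversity can be spread almost evenly over all pairs of schedules. For unit weights and fixed $k$, this gives a $1-\varepsilon$ fraction of the optimal max-min diversity.

For general weights, no universal constant makespan factor achieves this fraction in polynomial time unless $\mathsf P=\mathsf{NP}$. For fixed $k$ and $\varepsilon$, the best factor is $\Theta(\log\kappa/\log\log\kappa)$, where $\kappa=\max\{16,\min\{k,1/\varepsilon\}\}$. The previous upper bound was $O(\kappa)$.

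Finally, when $k$ is part of the input, we obtain makespan $(2+\varepsilon)T$ and a $\frac12(1-\varepsilon)$ fraction of the optimal max-min diversity in randomized polynomial time. This answers the main open question of Bruchhold et al.

## 1 Introduction

In makespan minimization on unrelated machines, job $j\in J$ takes time $p_{ij}$ on machine $i\in M$, and one looks for a schedule $\sigma\colon J\to M$ whose largest machine load is minimum. The factor $2$ of Lenstra, Shmoys, and Tardos [17] is still the best known constant approximation ratio.

Bruchhold, Mnich, Tammemaa, Weber, Xefteris, and Zondervan [5] ask for $k$ good schedules that differ substantially, so that the final choice can be postponed. Their main theorem says that the *sum* of the pairwise distances can be optimized exactly while keeping the factor $2$. A large sum, however, does not prevent two of the schedules from coinciding. Their guarantees for the *minimum* pairwise distance are much weaker, and they need $k$ to be constant. We ask how much makespan it really costs to keep every pair far apart.

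### 1.1 Our contributions

Each job has a weight $w_j\ge0$, and $d(\sigma,\sigma')=\sum_j w_j\mathbf 1[\sigma(j)\ne\sigma'(j)]$. For $k$ schedules, $d_\Sigma$ and $d_{\min}$ denote the sum and the minimum of the pairwise distances. Their maxima over families of $k$ schedules of makespan at most $T$ are $\mathrm{OPT}^\Sigma$ and $\mathrm{OPT}^{\min}$. Put
$$\kappa=\max\{16,\min\{k,1/\varepsilon\}\},\qquad \Lambda(k,\varepsilon)=\frac{\log\kappa}{\log\log\kappa}.$$
Table 1 compares our results with [5].

**From max-sum to max-min diversity.** At the price of $\varepsilon$, the main theorem of [5] holds for every pair of schedules and not only on average.

**Theorem 2 (Informal).** *In time polynomial in the input size, $k$, and $1/\varepsilon$, one can compute $k$ schedules of makespan at most $(2+\varepsilon)T$ in which every pair has distance at least $(1-\varepsilon)\mathrm{OPT}^\Sigma/\binom k2-(k/\varepsilon)^{O(1)}\max_jw_j$.*

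For unit weights and fixed $k$, this yields near-optimal max-min diversity (Corollary 3).

**Near-optimal max-min diversity.** One would hope for the same conclusion with arbitrary weights. We disprove this, assuming $\mathsf P\ne\mathsf{NP}$, and find the correct makespan factor up to an absolute constant.

**Theorems 1 and 7 (Informal).** *For fixed $k$ and $\varepsilon$, diversity $(1-\varepsilon)\mathrm{OPT}^{\min}$ can be reached in polynomial time with makespan $O(\Lambda(k,\varepsilon))T$. Unless $\mathsf P=\mathsf{NP}$, makespan $\Omega(\Lambda(k,\varepsilon))T$ is necessary.*

**Arbitrarily many schedules.** The main open question of [5] is whether both criteria can be approximated within constants when $k$ is part of the input. We reach the same constants that [5] obtains for fixed $k$.

**Theorem 11 (Informal).** *For fixed $\varepsilon$, makespan $(2+\varepsilon)T$ and diversity $\frac12(1-\varepsilon)\mathrm{OPT}^{\min}$ can be reached in randomized time polynomial in the input size and $k$.*

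| Weights | Fraction of $\mathrm{OPT}^{\min}$ | Previous [5] | This paper |
|---|---|---|---|
| Unit | $1-\varepsilon$ | $O(\min\{k,1/\varepsilon\})$ | $2+\varepsilon$ |
| General | $1-\varepsilon$ | $O(\min\{k,1/\varepsilon\})$ | $\Theta(\Lambda(k,\varepsilon))$, tight |
| General | $\frac12(1-\varepsilon)$ | $2+\varepsilon$, fixed $k$ | $2+\varepsilon$, any $k$, randomized |

*Table 1: Makespan factors achievable in polynomial time for fixed $\varepsilon$. In the first two rows, $k$ is also fixed.*

### 1.2 Related work

Approximation frameworks for diverse solutions, such as those of Gao et al. [12] and Hanaka et al. [13], mainly address the max-sum objective. The max-min objective has mostly been studied through parameterized algorithms, for example by Fomin et al. [11] and Kumabe [15]. We know of no work on our problem other than [5]. From it we take the multiplicity LP, the tuple LP with guessed heavy contributors, and the sequential construction, whose metric argument goes back to work on dispersion [20].

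Factors of order $\log k/\log\log k$ are familiar from multidimensional scheduling [14]. As remarked in [5], that technique applies to the tuple LP with a single linear objective. We must preserve $\binom k2$ objectives to arbitrary precision. Hardness results for vector scheduling [7, 22] prescribe a demand vector for each job. They do not apply directly, because here a job has the same processing times in all $k$ schedules.

Our algorithms use several known ideas. Section 4 combines the slots of Shmoys and Tardos [23] with the cutting of alternating paths [2, 8] and with short augmenting paths in expanders [19]. Section 5.1 discretizes an LP solution in the manner of Beck and Fiala [4] before applying the Local Lemma, in the spirit of [16]. Section 5.2 solves a weighted, load-constrained version of the farthest string problem [9], using random separation [6] and Bansal's rounding [3].

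## 2 Preliminaries

Throughout, $k\ge2$, $\varepsilon\in(0,1)$, and $r=\binom k2$. We write $|I|$ for the input length and $x^+=\max\{x,0\}$, and $\log$ has base $2$. The target $T$ is always *feasible*, meaning that some schedule has makespan at most $T$. An *$(\alpha,\rho)$-approximation* returns $k$ schedules of makespan at most $\alpha T$ with $d_{\min}\ge\rho\,\mathrm{OPT}^{\min}$.

Machine $i$ is *eligible* for job $j$ if $p_{ij}\le T$. A *fractional schedule* is a vector $x\ge0$, supported on eligible pairs, with $\sum_ix_{ij}=1$ for all $j$ and $\sum_jp_{ij}x_{ij}\le T$ for all $i$. By [17], a fractional assignment to eligible machines with loads at most $T_i$ can be rounded in polynomial time to an integral one with loads at most $T_i+T$. In particular, we can compute a schedule $\sigma_0$ of makespan at most $2T$.

To *guess* an object means to try all possibilities and keep the best output that satisfies the claimed makespan bound.

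## 3 Hardness

The lower bound holds for unit jobs with restricted assignment, where a single optimal schedule can be found by bipartite matching.

**Theorem 1 (Hardness of near-optimal diversity).** *There is an absolute constant $C$ with the following property. Fix an integer $\alpha\ge2$, and fix $k$ and $\varepsilon$ with $\min\{k,1/\varepsilon\}\ge\alpha^{C\alpha}$. Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time $(\alpha,1-\varepsilon)$-approximation, even if $T=1$ and all $p_{ij}\in\{1,\alpha+1\}$.*

Solving for $\alpha$ gives the lower bound $\Omega(\Lambda(k,\varepsilon))$. The proof is in Appendix A and reduces from Label Cover.

A job with $\ell$ eligible machines colors the $k$ schedules with $\ell$ colors. A constant number of heavy jobs lets us demand a separate distance for each pair of schedules from the remaining jobs. We choose these demands so that most jobs must use a coloring that encodes labels. If $\alpha+1$ jobs that share a machine encode different labels for it, then some schedule places all of them on that machine.

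## 4 From max-sum to max-min diversity

**Theorem 2 (Evenly spread diversity).** *There is a deterministic algorithm that, in time polynomial in $|I|$, $k$, and $1/\varepsilon$, computes $k$ schedules of makespan at most $(2+\varepsilon)T$ with*
$$d_\Sigma\ge(1-\varepsilon)\mathrm{OPT}^\Sigma\qquad\text{and}\qquad d_{\min}\ge(1-\varepsilon)\frac{\mathrm{OPT}^\Sigma}{r}-(k/\varepsilon)^{O(1)}\max_jw_j.$$

**Corollary 3 (Unit weights).** *For fixed $k$ and $\varepsilon$, instances with unit weights admit a deterministic polynomial-time $(2+\varepsilon,1-\varepsilon)$-approximation.*

We first represent a family with optimal max-sum diversity by $k$ matchings in an expanding graph. We then equalize the distances by exchanging parts of the matchings, which leaves a few jobs uncovered. Finally, expansion lets us reinsert these jobs cheaply. By scaling, assume $\max_jw_j=1$.

### 4.1 Slots with slack

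Let $\phi$ be the convex function that interpolates $\binom t2$ linearly between consecutive integers $t\ge0$. Put
$$f(y)=\sum_jw_j\Big(r-\sum_i\phi(y_{ij})\Big).$$
If exactly $y_{ij}$ of the $k$ schedules assign $j$ to $i$, then $d_\Sigma=f(y)$. We compute a fractional schedule $x$ that maximizes $f(kx)$. This is the multiplicity LP of [5]. The average of an optimal family shows that $f(kx)\ge\mathrm{OPT}^\Sigma$.

For each machine $i$, sort the jobs by nonincreasing $p_{ij}$. Place them consecutively on a half-line, as intervals of lengths $(1+\varepsilon)x_{ij}$. The *slots* of $i$ are the intervals $[0,1),[1,2),\dots$ of this half-line. The bipartite graph $H$ joins each job to all slots that it overlaps in positive length. A matching of $H$ that covers all jobs defines a schedule.

**Lemma 4.**

1. *Every such schedule has makespan at most $(2+\varepsilon)T$.*
2. *Every set $S$ of jobs has at least $(1+\varepsilon)|S|$ neighbors in $H$.*
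3. *In polynomial time, one can find $k$ such matchings with $d_\Sigma\ge\mathrm{OPT}^\Sigma$.*

*Proof.* (1) The job matched to the first slot of a machine takes time at most $T$. A job matched to a later slot takes at most the length-weighted average processing time in the preceding slot, which is full. These averages sum to at most $(1+\varepsilon)T$.

(2) The intervals of $S$ are disjoint and have total length $(1+\varepsilon)|S|$.

(3) Let each job $j$ send $k$ units of flow, through nodes $(i,j)$, to its adjacent slots. Each slot has capacity $k$. Sending $y_{ij}$ units through $(i,j)$ costs $w_j\phi(y_{ij})$, which we model by unit arcs of costs $0,w_j,\dots,(k-1)w_j$. Sending $k/(1+\varepsilon)$ times each overlap is feasible and gives $y=kx$. Hence an integral minimum-cost flow has $f(y)\ge f(kx)$.

This flow is a bipartite multigraph in which jobs have degree $k$ and slots have degree at most $k$. By Kőnig's edge-coloring theorem, it splits into $k$ matchings that cover all jobs. ∎

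Let $\bar D=d_\Sigma/r$ for this initial family. Set $\omega_j=0$ if job $j$ uses the same machine in all $k$ initial schedules, and set $\omega_j=w_j$ otherwise. Then
$$W:=\sum_j\omega_j\le r\bar D.\tag{1}$$
From now on we measure weights and distances with $\omega$. This does not change the initial distances, and it can only underestimate later ones.

### 4.2 Exchanging and repairing matchings

For $k$ matchings that cover the same jobs, let $D\in\mathbb R^r$ list the pairwise distances on the covered jobs. Let $D^{ab}$ be the vector obtained by interchanging the indices $a$ and $b$.

**Lemma 5 (Partial exchange).** *Let $a\ne b$, $\theta\in[0,1]$, and $L\ge1$. In polynomial time, one can remove at most $2W/L$ jobs from all matchings and exchange edges between matchings $a$ and $b$, so that the new distance vector is within $2W/L+rL$ of $(1-\theta)D+\theta D^{ab}$ in every coordinate. The exchange preserves the sum of the distances.*

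*Proof.* The union of matchings $a$ and $b$ consists of paths and cycles, where a common edge counts as a cycle. Consider a component of weight $c>L$. Arrange its jobs in their order along the component as half-open intervals of lengths $\omega_j$ that partition $[0,c)$. Remove the jobs whose intervals contain a multiple of $L$. There are at most $\lceil c/L\rceil\le2c/L$ of them.

Afterwards every component has weight at most $L$. Every coordinate of $D$ and of $D^{ab}$ has dropped by at most $2W/L$.

Let $D_P\in[0,L]^r$ be the contribution of the jobs of a remaining component $P$. Exchanging the two matchings on $P$ yields matchings again and replaces $D_P$ by $D_P^{ab}$. Compute a vertex of the nonempty polytope
$$0\le t_P\le1,\qquad\sum_P(t_P-\theta)(D_P^{ab}-D_P)=0,$$
and exchange on the components with $t_P=1$. At most $r$ coordinates of the vertex are fractional, so the additional error is at most $rL$. ∎

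**Lemma 6 (Repair).** *Let $0<\xi\le1$. A matching that misses at most $\xi W$ jobs can be turned, in polynomial time, into one that covers all jobs. The previously covered jobs that change their slot have total weight at most*
$$\xi W\Big(2+\log_{1+\varepsilon}\frac{e}{\varepsilon\xi}\Big).$$

*Proof.* Suppose that $v\ge1$ jobs are uncovered. Draw an arc $j\to j'$ of length $\omega_{j'}$ whenever $j'$ is matched to a slot adjacent to $j$. Let $\rho(j)$ be the distance of $j$ from the uncovered jobs. Let $A$ be the least value of $\rho(j)$ among jobs adjacent to a free slot. It is finite by Lemma 4(2). Augmenting along a shortest path covers one more job and moves weight $A$.

Let $S_t=\{j\mid\rho(j)\le t\}$. For $0\le t<A$, all neighbors of $S_t$ are matched, and their partners $j'$ satisfy $\rho(j')\le t+\omega_{j'}$. Lemma 4(2) therefore gives two facts:

- $|S_{t+1}|\ge(1+\varepsilon)|S_t|$.
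- At least $\varepsilon|S_t|$ jobs $j'$ satisfy $\rho(j')-\omega_{j'}\le t<\rho(j')$.

If $A\ge1$, integrating the second fact over $t\in[A-1,A)$ and using the first gives
$$W\ge\varepsilon|S_{A-1}|\ge\varepsilon v(1+\varepsilon)^{A-2}.$$
Thus $A\le2+\log_{1+\varepsilon}(W/(\varepsilon v))$, which also holds if $A<1$. This bound decreases in $v$, so its sum over all augmentations is at most its integral over $0<v\le\xi W$. That integral is the stated quantity. ∎

### 4.3 Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Consider the following sequence of $r$ independent random transpositions (see also [1]). For $b=2,\dots,k$, and within phase $b$ for $a=1,\dots,b-1$, swap positions $a$ and $b$ with probability $\theta_{ab}=1/(b-a+1)$. Phase $b$ sends the item in position $b$ to a uniform position in $[b]$. By induction, the final permutation is uniform. Hence the composition of the linear maps
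$$D\mapsto(1-\theta_{ab})D+\theta_{ab}D^{ab}$$
sends the initial distance vector to $(\bar D,\dots,\bar D)$.

Choose $\xi\le1$ with $1/\xi=(k/\varepsilon)^{O(1)}$ and $\xi\big(2+\log_{1+\varepsilon}(e/(\varepsilon\xi))\big)\le\varepsilon/(4r)$. Put $L=2r/\xi$, and apply Lemma 5 once for each transposition. At most $\xi W$ jobs are removed in total. None of the linear maps increases the maximum norm, so the errors add up. Every distance is now at least $\bar D-\xi W-r^2L$, and the average distance is at least $\bar D-\xi W$.

Repair all $k$ matchings by Lemma 6. Each distance drops by at most $\varepsilon W/(2r)$. By (1), $\xi W+\varepsilon W/(2r)\le\varepsilon\bar D$. Therefore $d_{\min}\ge(1-\varepsilon)\bar D-r^2L$ and $d_\Sigma\ge(1-\varepsilon)r\bar D$. Lemma 4 gives $r\bar D\ge\mathrm{OPT}^\Sigma$ and the makespan bound. ∎

*Proof of Corollary 3.* Apply Theorem 2 with $\varepsilon/2$, and let $c$ be its additive loss. Since $\mathrm{OPT}^\Sigma\ge r\,\mathrm{OPT}^{\min}$, this suffices if $\mathrm{OPT}^{\min}\ge2c/\varepsilon$.

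Otherwise, fix an optimal family. For each pair of its schedules, guess $\mathrm{OPT}^{\min}$ jobs on which they differ, together with the machines of these jobs in all $k$ schedules. Only constantly many jobs are guessed. Completing each schedule by [17] gives makespan at most $2T$ and optimal diversity. We run both algorithms and keep the better family. ∎

## 5 Max-min diversity with general weights

### 5.1 Near-optimal max-min diversity

**Theorem 7 (Near-optimal max-min diversity).** *For fixed $k$ and $\varepsilon$, there is a deterministic polynomial-time $(2\beta+3,1-\varepsilon)$-approximation, where $\beta$ is the least positive integer with $3^\beta/\beta!\le1/(1100\kappa^4)$. In particular, $\beta=O(\Lambda(k,\varepsilon))$.*

We turn an LP solution into a short list of machine tuples for each job. We then couple the choices from these lists so that *every* outcome has high diversity. Only local overload events remain to be handled. The exponent of the run time is larger than in [5], and we do not optimize it. Set
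$$\gamma=\frac\varepsilon6,\quad\delta=\frac{3^\beta}{\beta!},\quad K=4k,\quad\Delta=3kK^2,\quad h=\left\lceil\frac{rK(\Delta+1)^2k^{kK}}{\gamma^2}\right\rceil.$$

**The tuple LP.** This step follows [5]. If $\mathrm{OPT}^{\min}=0$, then $k$ copies of $\sigma_0$ suffice. Otherwise, guess $Q$ with $(1-\gamma)\mathrm{OPT}^{\min}\le Q\le\mathrm{OPT}^{\min}$ from a geometric sequence. A job $j$ placed on the tuple $\tau\in M^k$ contributes $q_j^{ab}(\tau)=w_j\mathbf1[\tau_a\ne\tau_b]$ to the pair $ab$.

For each pair, guess its $h$ largest positive contributors in an optimal family, or all of them if there are fewer, together with their tuples. The guessed jobs have load at most $T$ on each machine in each schedule. Let $F_{ab}$ be their total contribution to $ab$, and call $ab$ *active* if $F_{ab}<Q$.

For an unguessed job $j$, allow the tuples of eligible machines with $q_j^{ab}(\tau)\le Q/h$ for all active pairs. The optimal family uses only allowed tuples, since otherwise the $h$ guessed contributors of some active pair would already exceed $Q$. Thus the following system over unguessed jobs and allowed tuples has a solution $z\ge0$:
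$$\sum_\tau z^j_\tau=1\quad\forall j,\qquad\sum_j\sum_{\tau:\tau_a=i}p_{ij}z^j_\tau\le T\quad\forall a,i,\qquad\sum_{j,\tau}q_j^{ab}(\tau)z^j_\tau\ge Q-F_{ab}\quad\forall\text{ active }ab.$$

**Groups.** Fix a schedule index $a$ and a machine $i$, and give job $j$ the mass $\sum_{\tau:\tau_a=i}z^j_\tau$. Sort the jobs of positive mass by nonincreasing $p_{ij}$. Split them into consecutive *groups*, closing a group once its mass reaches $1$. Every group has mass less than $2$. A pair $(j,\tau)$ in the support of $z$ *belongs* to $k$ groups, namely the group of $j$ for $(a,\tau_a)$, for each $a$.

The largest processing time in the first group is at most $T$. In any later group, it is at most the fractional load of the preceding group. Hence:

> (∗) Placing at most $\beta$ jobs from each group for $(a,i)$ on machine $i$ creates load at most $2\beta T$.

**Lemma 8 (Short lists).** *One can give each unguessed job $j$ a list $(\tau_{j,s})_{s\in\mathbb Z_K}$ of tuples from the support of $z^j$, with repetitions allowed, such that at most $3K$ list entries belong to each group and, for every active pair,*
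$$D_{ab}:=\frac1K\sum_{j,s}q_j^{ab}(\tau_{j,s})\ge Q-F_{ab}-\gamma Q.$$

*Proof.* We round each coordinate of $Kz$ to its floor or ceiling, freezing coordinates once they are integral. While $E>0$ coordinates are fractional, we require the following sums to keep their initial values:

- the sum of each job that has a fractional coordinate;
- the sum of each group that has more than $4k$ fractional coordinates;
- the diversity sums of the active pairs, provided $E\ge4r$.

There are at most $E/2$ equations of the first kind, fewer than $E/4$ of the second, and at most $E/4$ of the third. So a vertex of the resulting polytope has a new integral coordinate.

In the end, each job sum equals $K$. Each group sum has changed by at most $4k=K$. Each diversity sum has changed by at most $4rQ/h\le K\gamma Q$. We use the rounded coordinates as multiplicities in the lists. ∎

**Blocks.** Call two jobs *neighbors* if entries of both belong to a common group. A job has at most $K\cdot k\cdot3K=\Delta$ neighbors. Color the jobs with $\Delta+1$ colors so that neighbors receive different colors.

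The *signature* of a job consists of its color and, for each $s$, the partition of $[k]$ given by equal coordinates of $\tau_{j,s}$. There are at most $(\Delta+1)k^{kK}$ signatures. Sort the jobs of each signature by nonincreasing weight, and cut them into consecutive *blocks* of $K$ jobs. The last block may be smaller.

Each block receives a *shift* $\theta\in\mathbb Z_K$, and its $u$-th job chooses entry $u+\theta$ of its list.

**Lemma 9 (Diversity for all shifts).** *For every choice of shifts, the chosen tuples contribute at least $D_{ab}-\gamma Q$ to each active pair $ab$.*

*Proof.* Fix a signature, and let $\nu$ be the number of its $K$ partitions that separate $a$ from $b$. We may assume $\nu>0$. Then all jobs of this signature have weight at most $Q/h$.

A block of total weight $w$ has share $\nu w/K$ in $D_{ab}$. A full block uses every list position once, so it contributes at least $\nu$ times its smallest weight. This is at least the share of the next block. We therefore lose at most the share of the first block, which is at most $KQ/h$. Summing over all signatures gives a loss of at most $\gamma Q$. ∎

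*Proof of Theorem 7.* Choose the shifts independently and uniformly. Call a group *crowded* if more than $\beta$ of its entries are chosen. Entries of one job exclude each other. Distinct jobs with entries in one group lie in distinct blocks and so choose independently. Hence a group is crowded with probability at most $\binom{3K}\beta K^{-\beta}\le\delta$. The same bound holds conditioned on a given entry of the group being chosen.

*Case 1: $k\le1/\varepsilon$.* We use the deterministic Local Lemma of Moser and Tardos [18, Theorem 1.4] in the following form. Suppose each bad event depends on constantly many independent variables with constant-size domains, has probability at most $\delta$, and shares variables with at most $d_0=O(1)$ other events. If $2e\delta(d_0+1)\le1$, then an outcome avoiding all bad events can be found in polynomial time.

A group depends on at most $3K$ shifts, and a shift affects at most $kK^2$ groups. So we may take $d_0=192k^4$, and the condition holds because $\kappa\ge k$. We obtain shifts with no crowded group. By (∗), the makespan is at most $(2\beta+1)T$. By Lemmas 8 and 9, all distances are at least $(1-2\gamma)Q$.

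*Case 2: $k>1/\varepsilon$.* Now $2\delta\le\gamma$. If the chosen entry of job $j$ belongs to a crowded group for $(a,i)$, move $j$ to $\sigma_0(j)$ in schedule $a$. By (∗), the makespan is at most $T+2\beta T+2T$.

Fix an active pair $ab$. Let $Y_j$ be the contribution of the chosen tuple of $j$ to $ab$ if $j$ is moved in schedule $a$ or $b$, and let $Y_j=0$ otherwise. The moves lose at most $Y_{ab}=\sum_jY_j$, and $\mathbb EY_{ab}\le2\delta D_{ab}\le\gamma D_{ab}$.

Each $Y_j\in[0,Q/h]$ depends on at most $\Delta+1$ shifts, and each shift affects at most $K(\Delta+1)$ of the $Y_j$. Thus
$$\operatorname{Var}Y_{ab}\le K(\Delta+1)^2\,\frac Qh\,\mathbb EY_{ab}\le\frac{\gamma^2}r(D_{ab}+Q)^2.$$
So the sum of $(Y_{ab}-\mathbb EY_{ab})^2/(D_{ab}+Q)^2$ over the active pairs has expectation at most $\gamma^2$. It expands into polynomially many terms, each depending on constantly many shifts. The method of conditional expectations finds shifts for which it is at most $\gamma^2$.

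For these shifts, $Y_{ab}\le2\gamma D_{ab}+\gamma Q$ for every active pair. By Lemmas 8 and 9, its final distance is at least
$$F_{ab}+(1-2\gamma)D_{ab}-2\gamma Q\ge(1-5\gamma)Q.$$
Inactive pairs receive distance at least $Q$ from the guessed jobs.

In both cases, $d_{\min}\ge(1-6\gamma)\mathrm{OPT}^{\min}=(1-\varepsilon)\mathrm{OPT}^{\min}$. ∎

### 5.2 A $(2+\varepsilon)$-makespan approximation for arbitrary $k$

The sequential algorithm of [5] guesses heavy contributors for every earlier schedule, which takes time exponential in $k$. We replace these guesses by one random restriction of the available machines. For fixed $\varepsilon$, the restriction succeeds with probability polynomial in $1/k$. Appendix B proves the resulting proposition.

**Proposition 10 (Farthest schedule).** *Given schedules $\sigma_1,\dots,\sigma_\ell$ with $1\le\ell\le k$, let $R^*$ be the maximum of $\min_bd(\pi,\sigma_b)$ over all schedules $\pi$ of makespan at most $T$. A randomized algorithm with run time $k^{O(\varepsilon^{-7})}|I|^{O(1)}$ returns a schedule $\sigma$ of makespan at most $(2+\varepsilon)T$. With probability at least $1-1/(3k)$, it satisfies $\min_bd(\sigma,\sigma_b)\ge(1-\varepsilon)R^*$.*

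**Theorem 11 (Low makespan for arbitrary $k$).** *There is a randomized $(2+\varepsilon,\frac12(1-\varepsilon))$-approximation with run time $k^{O(\varepsilon^{-7})}|I|^{O(1)}$ and success probability at least $2/3$.*

*Proof.* Start with $\sigma_1=\sigma_0$, and add $k-1$ schedules by Proposition 10. Fix an optimal family. By the triangle inequality, each schedule built so far is at distance less than $\mathrm{OPT}^{\min}/2$ from at most one of its members. Fewer than $k$ schedules have been built before each call, so $R^*\ge\mathrm{OPT}^{\min}/2$ in every call. A union bound over the calls finishes the proof. ∎

## 6 Future work

Theorems 1 and 7 match only up to a constant factor. In particular, they do not determine the best diversity ratio for general weights at makespan close to $2T$. That ratio is at least about $1/2$ and, unless $\mathsf P=\mathsf{NP}$, bounded away from $1$. We also do not know whether $2+\varepsilon$ can be replaced by $2$ in Theorems 2 and 11, or whether Theorem 11 can be made deterministic. Any constant below $2$ would improve on [17].

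## A Hardness of near-optimal diversity

### A.1 Label Cover

A Label Cover instance consists of a simple bipartite graph with edge set $E$ and a nonempty relation $R_e\subseteq[B]^2$ for every edge. A labeling of the vertices by $[B]$ *satisfies* $e$ if the labels of its left and right endpoints form a pair in $R_e$.

We use the following standard result. For every $\alpha\ge2$ there is $B=\alpha^{O(1)}$ such that it is NP-hard to distinguish these cases:

- *Yes:* some labeling satisfies all edges.
- *No:* every labeling satisfies fewer than $|E|/(2\alpha^2)$ edges.

This holds even if all degrees and the number of distinct relations are at most $B$. It follows by repeating the clause–variable game for 3SAT-5 in parallel $O(\log\alpha)$ times [10, 21]. With $u$ repetitions, there are at most $7^u$ labels and $24^u$ relations, and the degrees are at most $5^u$.

Greedily give each vertex one of $B^2+1$ *tags*, so that vertices within distance two have different tags. The *type* of an edge consists of its left tag, its right tag, and its relation. Number the occurring types $1,\dots,N$, so that $N=\alpha^{O(1)}$.

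An *option* is a type together with a pair from its relation. It gives a label to each of its two tags. A *clash* is a set of $\alpha+1$ options of distinct types that give pairwise distinct labels to a common tag.

Two edges at a vertex $v$ have distinct types, and their only common tag is that of $v$. This gives two facts.

- **(C1)** The options that a satisfying labeling induces on two edges at $v$ lie in no common clash.
- **(C2)** Options on $\alpha+1$ edges at $v$ that give pairwise distinct labels to the tag of $v$ form a clash.

### A.2 Encoding options by colorings

Put $\ell_t=2N+B^2+4+t$ for each type $t$. Let $\mathcal S$ be a family of subsets of a set $V$. A coloring of $V$ with $\ell$ colors has at least $(|S|-\ell)^+$ monochromatic pairs in each $S\in\mathcal S$. Call the coloring *tight* if equality holds for every $S$.

**Lemma 12.** *There are a set $V$ of even size $30\le k_0\le\alpha^{O(\alpha)}$ and a family $\mathcal S$ of at most $k_0$ subsets of $V$ with the following properties.*

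1. *Every option $o$ of type $t$ has a tight coloring $\varphi_o\colon V\to[\ell_t]$. If two options have distinct types and lie in no common clash, then no element has a color in $\{1,2\}$ under both of their colorings.*
2. *Every tight $\ell_t$-coloring can be decoded to an option of type $t$. If $\alpha+1$ tight colorings decode to a clash, then any $\alpha+1$ color classes, one from each coloring, have a common element.*

*Proof.* Create a *terminal* for each clash and each way of *prescribing* a color to each of its options. The color prescribed to an option of type $t$ lies in $[\ell_t]$. There are $\alpha^{O(\alpha)}$ terminals.

*One graph per type.* We build graphs $G_t$ that contain all terminals and are otherwise disjoint. The graph $G_t$ has a palette clique on $\ell_t$ vertices. In a proper $\ell_t$-coloring, we name the colors $1,\dots,\ell_t$ after the palette vertices. Edges to the palette can then restrict a vertex to any list of colors.

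Identify the options of type $t$ with distinct colors in $[B^2]$. Add a *selector* vertex whose list consists of these colors.

Consider an option $o$ of type $t$, a terminal $z$ that prescribes a color to $o$, and a color $c$ other than the prescribed one. Choose $f\in\{\ell_t-1,\ell_t\}\setminus\{c\}$. Join the selector to $z$ by a path with two new inner vertices, whose lists are $\{o,f\}$ and $\{f,c\}$ in this order. The selector never has color $f$. So the inner vertices can be colored if and only if the two ends do not have the colors $(o,c)$.

Add such a path for every triple $(o,z,c)$. Then a proper coloring with selector color $o$ obeys all prescriptions to $o$. Conversely, for every $o$ there is a proper coloring with selector color $o$ that gives color $3$ to all terminals that prescribe nothing to $o$.

*Combining the graphs.* Start with all vertices of the graphs $G_t$. For each edge $uv$ of each $G_t$, oriented arbitrarily, add a new element $u'$ and a set $A$ of $\ell_t-1$ new elements. Put the three sets
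$$A\cup\{u\},\qquad A\cup\{u'\},\qquad\{u',v\}$$
into $\mathcal S$. Since $|A|\ge2N$, we can reserve two separate elements of $A$ for each type. Finally, add dummy elements to make $|V|$ even and at least $30$. The size bounds are immediate.

*Property 2.* A tight $\ell_t$-coloring is injective on the three sets of each edge $uv$ of $G_t$. So $u$ and $u'$ have the same color, and it differs from that of $v$. The coloring is therefore proper on $G_t$. Name its colors after the palette and decode it to the selector color. Given a clash and one color for each of its options, the corresponding terminal lies in all the chosen color classes.

*Property 1.* Let $o$ have type $t$. On $G_t$, let $\varphi_o$ be the proper coloring described above. Give color $3$ to the dummy elements and to the nonterminal vertices of all other graphs.

Now consider an edge $uv$ of $G_{t'}$. If $t'=t$, give $u'$ the color of $u$. Otherwise, give $u'$ a color in $\{3,4\}$ different from that of $v$. Color $A$ as follows.

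- If $t'=t$, use every color except $\varphi_o(u)$ once.
- If $t'<t$, use $\ell_{t'}-1\le\ell_t-2$ distinct colors other than $\varphi_o(u)$ and $\varphi_o(u')$.
- If $t'>t$, use every color once. Use $t'-t-1$ colors outside $\{1,2,\varphi_o(u),\varphi_o(u')\}$ a second time.

In the first two cases, the three sets contain no monochromatic pair. In the third, each of the two large sets contains exactly $t'-t=\ell_{t'}-\ell_t$ of them, and $\{u',v\}$ contains none. Thus $\varphi_o$ is tight.

Colors $1$ and $2$ each appear at most once on $A$. When they appear, put them on the elements reserved for type $t$. Then, on each nonterminal element, at most one type ever uses these colors. A terminal receives them only from options in its own clash. This proves Property 1. ∎

### A.3 Prescribing the distances

A machine is *private* to a job if it is eligible for no other job. In this subsection, schedules use only eligible machines.

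**Lemma 13.** *Let $k_0\ge30$ be even, and let $D_{ab}\in[0,1]$ be rational for every pair in $[k_0]$. There are weighted jobs, all of whose eligible machines are private, and a number $0<Q\le6k_0^{13}$ such that:*

1. *Some $k_0$ schedules of these jobs have distances exactly $Q-D_{ab}$.*
2. *Any $k_0$ schedules of these jobs with $d_{\min}\ge Q-2$ have distances exactly $Q-D_{ab}$ after renumbering.*

*Proof.* Let $s=\lceil11\log k_0\rceil$. We need vectors $v_1,\dots,v_{k_0}\in\mathbb F_2^s$ such that each coordinate equals $1$ in exactly half of them, and no nonempty set of at most six indices has vector sum zero.

Choose the coordinates independently and uniformly subject to the first condition. In one coordinate, given at most five bits, a further bit takes each value with probability at least $(k_0/2-5)/k_0\ge1/3$. So the second condition fails with probability at most $k_0^6(2/3)^s<1$, and the vectors exist.

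For a pair $e=\{a,b\}$, write $v_e=v_a+v_b$. Let $\langle v\rangle$ be the integer with binary digits $v$, and put $H=3\cdot2^s$. Create two kinds of jobs:

- for $h=0,\dots,s-1$, a *bit job* with two machines and weight $3\cdot2^h$;
- for each pair $e$, a *pair job* with $k_0-1$ machines and weight $F_e=H+3\langle v_e\rangle+D_e$.

Set $Q=\sum_eF_e-H$. Since $H\le F_e<2H\le12k_0^{11}$, we have $0<Q\le6k_0^{13}$. A job *collides* on a pair of schedules if both assign it to the same machine.

(1) In schedule $a$, assign the bit jobs according to $v_a$. Let the pair job of $e$ collide on $e$ only. The distance of the pair $e$ is then $3\langle v_e\rangle+(Q+H)-F_e=Q-D_e$.

(2) Let $u_a\in\mathbb F_2^s$ describe the bit jobs in schedule $a$, and write $u_g=u_a+u_b$ for $g=\{a,b\}$. Since $g$ has distance at least $Q-2$, the pair jobs that collide on $g$ have total weight at most
$$H+3\langle u_g\rangle+2<2H.\tag{2}$$
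So at most one pair job collides on $g$. Every pair job collides somewhere, as it has only $k_0-1$ machines. Hence collisions define a bijection $g\mapsto e(g)$ of the pairs.

By (2) and integrality, $\langle v_{e(g)}\rangle\le\langle u_g\rangle$. Each bit separates at most $k_0^2/4$ pairs, with equality for the vectors $v_a$. Thus $\sum_g\langle u_g\rangle\le\sum_e\langle v_e\rangle$. It follows that $u_g=v_{e(g)}$ for all $g$, and that $g$ has distance $Q-D_{e(g)}$.

For distinct $a,b,c$, we now have $v_{e(ab)}+v_{e(bc)}+v_{e(ac)}=0$. By the choice of the vectors, these three pairs have empty symmetric difference, so they form a triangle. In particular, the $k_0-1\ge4$ pairs $e(1b)$ intersect pairwise, and hence share a point. We can therefore write $e(1b)=\{\rho(1),\rho(b)\}$ for a permutation $\rho$. The triangle property gives $e(bc)=\{\rho(b),\rho(c)\}$ for all remaining pairs. Renumber the schedules by $\rho$. ∎

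### A.4 Proof of Theorem 1

Choose $C$ so large that the hypothesis implies $k\ge k_0^2$ and $\varepsilon\le1/(12k_0^{16})$. Identify $V$ with $[k_0]$. Since $\alpha$ is fixed, all gadgets have constant size.

Enumerate all vectors $(n_o)$ of nonnegative integers whose sum over the options of each type equals the number of edges of that type. There are polynomially many. For each vector, put
$$D_{ab}=\frac1{|E|}\sum_on_o\mathbf1[\varphi_o(a)\ne\varphi_o(b)],$$
and build the following instance. There is one machine for each Label Cover vertex, and the jobs are:

- one *edge job* of weight $1/|E|$ for each edge $uv$, eligible on $u$, $v$, and $\ell_t-2$ private machines, where $t$ is the type of $uv$;
- the jobs of Lemma 13, which also provides $Q$;
- one *padding job* of weight $Q$ with $g=\lceil k/k_0\rceil$ private machines.

Eligible pairs have processing time $1$, and all others have processing time $\alpha+1$. The target $T=1$ is feasible, since every job has a private machine.

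Run the assumed algorithm on every instance. Accept if some output has makespan at most $\alpha$ and $d_{\min}\ge(1-\varepsilon)Q$.

*Completeness.* Take a satisfying labeling, and let $n_o$ count the edges on which it induces option $o$. Schedule each edge job according to the coloring $\varphi_o$ of its option. Colors $1$ and $2$ stand for its two endpoints, and the other colors stand for its private machines. By (C1) and Lemma 12(1), this gives $k_0$ schedules of makespan $1$, in which the edge jobs contribute $D_{ab}$ to each pair.

Adding the schedules of Lemma 13(1) makes every distance equal to $Q$. Combining them with the $g$ positions of the padding job gives at least $k$ schedules with pairwise distance at least $Q$. Hence $\mathrm{OPT}^{\min}\ge Q$, and we accept.

*Soundness.* Suppose that we accept. The output then uses only eligible machines. Since $g\ge k_0$, we have $g(k_0-1)<k$, so some $k_0$ schedules agree on the padding job. Keep only these.

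Let $\eta=1/(2k_0^3)$, so that $\varepsilon Q\le\eta$. The edge jobs have total weight $1$, so the jobs of Lemma 13 contribute at least $Q-2$ to every pair. By Lemma 13(2), after renumbering, the edge jobs contribute at least $D_{ab}-\eta$ to each pair $ab$.

An edge job $e$ of type $t$ defines an $\ell_t$-coloring $\psi_e$ of $V$. Let $\mu(\psi)$ be the number of monochromatic pairs of a coloring $\psi$, summed over all $S\in\mathcal S$. Then
$$\frac1{|E|}\sum_e\mu(\psi_e)\le\sum_{S\in\mathcal S}\ \sum_{\{a,b\}\subseteq S}(1-D_{ab}+\eta)\le\frac1{|E|}\sum_on_o\,\mu(\varphi_o)+\frac12.$$
Each $\varphi_o$ attains the minimum of $\mu$ for its number of colors. A coloring that is not tight exceeds this minimum by at least $1$. So at least half of the $\psi_e$ are tight. Decode these colorings to options.

At each vertex $v$, the decoded options give at most $\alpha$ distinct labels to the tag of $v$. Otherwise, (C2) yields a clash among edges at $v$. Lemma 12(2), applied to the color classes of machine $v$, then gives a schedule with $\alpha+1$ jobs on $v$, contradicting the makespan bound.

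Label each vertex independently and uniformly from its at most $\alpha$ labels, or arbitrarily if it has none. Every edge with a tight coloring is satisfied with probability at least $1/\alpha^2$. Some labeling thus satisfies at least $|E|/(2\alpha^2)$ edges, so the instance is not a no-instance. ∎

## B Finding a farthest schedule

We use Bansal's rounding theorem [3, Theorem 1.2 and Section 1.3.2], with slack parameter $\varepsilon/(2+2\varepsilon)$. Given a fractional schedule $x$, it computes in randomized polynomial time a schedule of makespan at most $(2+\varepsilon)T$ whose incidence vector $X$ satisfies $\mathbb EX=x$. Moreover, for some $1\le\lambda=O(1/\varepsilon)$, all real vectors $c$, and all $t>0$,
$$\Pr[c\cdot(X-x)\ge t]\le\exp\left(-\frac{t^2}{2\lambda\big(\sum_{i,j}c_{ij}^2x_{ij}+t\|c\|_\infty/3\big)}\right).\tag{3}$$

*Proof of Proposition 10.* We keep $\sigma_0$ as a candidate, which handles $R^*=0$. Otherwise, let $\pi$ attain $R^*$. Guess the given schedule closest to $\pi$, and renumber so that it is $\sigma_1$. Thus $d(\pi,\sigma_1)=R^*$. Also guess a power of two $R$ with $R^*\le R\le2R^*$.

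Put $\gamma=\varepsilon/8$. Choose an integer $C\ge2$ with $C=O(\varepsilon^{-1}\log(2/\varepsilon))$ and
$$(C+3\lambda)e^{-(C-1)/(3\lambda)}\le\gamma/2.$$
Then set
$$h=\left\lceil\frac{2\lambda(C+2)}{\gamma^2}\ln\frac{4Ck}\gamma\right\rceil,\qquad s=\frac{(C+1)h+\lceil\log(2k)\rceil}\gamma=O(\varepsilon^{-7}\log k).$$

Call an index $b$ *near* if $d(\sigma_b,\sigma_1)\le(C+1)R$. Define
$$g^b_{ij}=w_j\big(\mathbf1[i\ne\sigma_b(j)]-\mathbf1[i\ne\sigma_1(j)]\big).$$
Every schedule $\sigma$ satisfies $d(\sigma,\sigma_b)=d(\sigma,\sigma_1)+\sum_jg^b_{\sigma(j),j}$. Note that $g^b_{ij}=0$ whenever $\sigma_b(j)=\sigma_1(j)$.

**Random restriction.** Each job $j$ receives a set $A_j$ of allowed machines.

- If $w_j\le R/h$, call $j$ *light* and set $A_j=M$.
- If $w_j>R$, set $A_j=\{\sigma_1(j)\}$. Such a job has $\pi(j)=\sigma_1(j)$.
- Otherwise, call $j$ *medium* and put $q_j=2^{-\lceil sw_j/R\rceil}$. *Release* $j$ with probability $q_j$, and *mark* each machine for $j$ with probability $q_j$, all independently. The set $A_j$ consists of $\sigma_1(j)$ and, if $j$ is released, its marked machines.

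Let $c_b=\sum_{j\text{ not light}}\min_{i\in A_j}g^b_{ij}$. We claim that with probability at least $2^{-4s-1}$,
$$\pi(j)\in A_j\ \text{ for all }j,\qquad c_b\ge\sum_{j\text{ not light}}g^b_{\pi(j),j}-2\gamma R\ \text{ for all near }b.\tag{4}$$

Let $\mathcal E$ be the event that every medium job with $\pi(j)\ne\sigma_1(j)$ is released and has $\pi(j)$ marked. These jobs have total weight at most $R$, and each satisfies $sw_j/R\ge1$. Hence $\Pr[\mathcal E]\ge2^{-4s}$. Condition on $\mathcal E$, which gives the first part of (4).

Fix a near index $b$. Call a medium job *spoiled* if $\min_{i\in A_j}g^b_{ij}<g^b_{\pi(j),j}$. This requires $\sigma_b(j)\ne\sigma_1(j)$, which holds for at most $(C+1)h$ medium jobs. If $\pi(j)=\sigma_1(j)$, it also requires that $j$ is released. If $\pi(j)\ne\sigma_1(j)$, it requires that $\sigma_b(j)$ differs from $\pi(j)$ and is marked.

In both cases, the relevant coin is independent of $\mathcal E$. So jobs are spoiled independently, each with probability at most $q_j$. Their total weight $S_b$ satisfies
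$$\mathbb E\big[2^{sS_b/R}\mid\mathcal E\big]\le2^{(C+1)h}.$$
By Markov's inequality, $S_b>\gamma R$ has conditional probability at most $2^{(C+1)h-s\gamma}\le1/(2k)$. A spoiled job loses at most $2w_j$ in (4). A union bound over $b$ proves the claim.

**The linear program.** Define
$$L(x)=\sum_j\sum_{i\ne\sigma_1(j)}w_jx_{ij},\qquad Z_b(x)=\sum_{j\text{ light}}\sum_ig^b_{ij}x_{ij}.$$
Maximize $t$ over fractional schedules $x$ with variables only for $i\in A_j$, subject to
$$L(x)\le R,\qquad L(x)+c_b+Z_b(x)\ge t\quad\text{for all near }b.$$
If (4) holds, then $\pi$ shows that the optimum is at least $R^*-2\gamma R$. Assume this, and round an optimal $x$ to a schedule $\sigma$ with incidence vector $X$.

**Rounding error.** Let $U=(L(X)-L(x))/R$. All coefficients of $L$ are at most $R$, and $L(x)\le R$. So (3) gives $\Pr[U\ge u]\le e^{-u/(3\lambda)}$ for $u\ge1$. Integrating this tail yields
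$$\mathbb E\big[(U+\gamma)\mathbf1[U>C-1]\big]\le(C+3\lambda)e^{-(C-1)/(3\lambda)}\le\gamma/2.$$
Since $\mathbb E[U+\gamma]=\gamma$, it follows that
$$\Pr[-\gamma\le U\le C-1]\ge\frac\gamma{2C}.$$

For a near index $b$, the coefficients of $Z_b$ have absolute value at most $R/h$. Their $x$-weighted sum of squares is at most $(C+1)R^2/h$. By (3),
$$\Pr[Z_b(X)\le Z_b(x)-\gamma R]\le\exp\left(-\frac{\gamma^2h}{2\lambda(C+2)}\right)\le\frac\gamma{4Ck}.$$

Thus, with probability at least $\gamma/(4C)$, we have $-\gamma\le U\le C-1$ and no $Z_b$ with $b$ near drops by more than $\gamma R$. In that case, every near index $b$ satisfies
$$d(\sigma,\sigma_b)\ge L(X)+c_b+Z_b(X)\ge R^*-4\gamma R\ge(1-\varepsilon)R^*.$$
Moreover, $d(\sigma,\sigma_1)=L(X)\le CR$. So every other index satisfies $d(\sigma,\sigma_b)>R\ge R^*$ by the triangle inequality.

For the correct guess, one trial therefore succeeds with probability at least $2^{-4s-1}\gamma/(4C)=k^{-O(\varepsilon^{-7})}$. We run $k^{O(\varepsilon^{-7})}$ trials for each of the $k|I|^{O(1)}$ guesses and discard those whose LP is infeasible. Returning the candidate that maximizes $\min_bd(\sigma,\sigma_b)$ gives the stated success probability and run time. ∎
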